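\documentclass[12pt]{article}
\usepackage{amsthm,amsfonts,amsmath,amssymb}
\newcommand{\esc}[2]{\langle #1,#2\rangle}
\newcommand{\spa}{\mathrm{span}}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\HH}{\mathbb H}
\newcommand{\F}{\mathcal F}
\theoremstyle{plain}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{corollary}[proposition]{Corollary}
\newtheorem*{teo}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]

\title{Fronts in de Sitter space and the total conformal torsion of closed curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We extend the Langevin--Solanes bound on the length of closed curves in de Sitter
space to curves with cusps and with vanishing curvature, and refine it by
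separating the forward and backward parts of the length. As a consequence, every
closed vertex-free space curve has total absolute conformal torsion greater than
$2\pi$, which answers their question. We find all possible values of the total
positive and negative conformal torsion, and show that $2\pi$ is the infimum in
every knot type.
\end{abstract}

\section{Introduction}
A moving sphere that envelops a canal surface turns, at each instant, about the
circle along which it touches the surface. The total angle turned is a M\"obius
invariant. It is the length of the curve traced by the sphere in the de Sitter
space $\Lambda^4$ of oriented spheres. Langevin and Solanes \cite{LS} proved that
this length is at least $2\pi$ for a closed space-like curve whose geodesic
curvature vector is never zero and never space-like. Applying this to the
osculating spheres of a closed vertex-free space curve, they obtained
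$\int|T|\,d\rho\ge2\pi$, where $T$ is the conformal torsion and $\rho$ the
conformal arc-length, provided that $T$ has no zeros. They asked whether this
proviso can be removed.

At a simple zero of $T$ the osculating sphere stops and begins to turn the other
way, so the curve in $\Lambda^4$ has a cusp. Such points survive perturbation. We
therefore consider \emph{fronts}: curves $\sigma$ in de Sitter space together with
a smooth unit space-like field $\nu$ along $\sigma$ to which the velocity is
proportional. The length splits as $\ell=\ell_++\ell_-$, according to whether
$\sigma$ moves along $\nu$ or against it. A front is \emph{causal} if the
covariant derivative of $\nu$ stays in the closed future cone and is not
identically zero. The main result is the following.

\begin{teo}
For a closed causal front in a de Sitter space of any dimension $n\geq2$,
\[
\ell_+\ge2\pi,\qquad\text{or}\qquad \ell_-\ge2\pi,\qquad\text{or}\qquad
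\min(\ell_+,\ell_-)\ge\pi .
\]
In particular $\ell\ge 2\pi+\dist(\ell_+-\ell_-,2\pi\Z)$.
\end{teo}

The bound of \cite{LS} is the case in which the velocity and the curvature never
vanish, so that $\ell_-=0$. We also describe the fronts with $\ell=2\pi$. For space
curves we obtain a complete answer. Write $T_\pm=\max(\pm T,0)$.

\begin{teo}
A pair $(P,M)$ of non-negative numbers equals
$\left(\int T_+\,d\rho,\int T_-\,d\rho\right)$ for some closed vertex-free space
curve if and only if
\[
P>2\pi,\qquad\text{or}\qquad M>2\pi,\qquad\text{or}\qquad \min(P,M)>\pi .
\]
In particular $\int|T|\,d\rho>2\pi$ for all such curves. The infimum of
$\int|T|\,d\rho$ over the vertex-free curves of any given knot type is $2\pi$.
\end{teo}

Thus the conformal torsion satisfies an analogue of Fenchel's theorem, but no
analogue of the F\'ary--Milnor theorem \cite{Mi}.

The proof in \cite{LS} reduces the problem to a locally convex curve in the
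hyperbolic plane, and ours does not use this reduction. We keep from \cite{LS} the
involutes of a canal, which we combine into one complex-valued curve. We then cut
the front in two and compare each half with a chord, as in classical proofs of
Fenchel's theorem. The new ingredient is a one-sided form of this comparison
(Lemma~\ref{chord}). Fenchel-type inequalities in neighbouring settings are due to
Ye, Ma and Wang \cite{YMW}, for curves with space-like osculating planes in
Minkowski $3$-space, and to Honda, Tanaka and Yamauchi \cite{HTY}, for Euclidean
curves with singularities. We know of no earlier answer to the question in
\cite{LS}.

\section{Preliminaries}
Let $\R^{n,1}$, $n\geq 2$, carry the form
$\esc xy=x_1y_1+\dots+x_ny_n-x_{n+1}y_{n+1}$, which we extend complex bilinearly.
We write
\[
\Lambda^n=\{\esc xx=1\},\qquad \F=\{\esc xx\le0,\ x_{n+1}\ge0\},\qquad
\HH^n=\{x\in\F:\esc xx=-1\}.
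\]
The light-like rays of $\F$ are the points of $\mathbb S^{n-1}$, and
$\sigma\in\Lambda^n$ represents the oriented sphere cut out by $\sigma^\bot$. If
$p,q\in\F$ are non-zero, then $\esc pq\le0$, with equality only when they lie on
the same light-like ray. All maps are smooth.

\begin{definition}
A \emph{front} is a pair $\sigma,\nu:\R\to\Lambda^n$ with $\esc\sigma\nu=0$ and
$\sigma'$ proportional to $\nu$. We define a function $\theta$, up to a constant,
and a vector $k\in\spa(\sigma,\nu)^\bot$ by
\begin{equation}\label{frenet}
\sigma'=\theta'\nu,\qquad \nu'=-\theta'\sigma+k .
\end{equation}
The front is \emph{causal} if $k(t)\in\F$ for all $t$ and $k\not\equiv0$. A causal
front is \emph{strict} if $k$ never vanishes and maps no interval into a single
light-like ray. It is \emph{closed}, of period $L$, if $\sigma$ and $\nu$ are
$L$-periodic.
\end{definition}

We put $\ell_\pm[a,b]=\int_a^b\max(\pm\theta',0)\,dt$. For a closed front we write
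$\ell_\pm=\ell_\pm[0,L]$, $\ell=\ell_++\ell_-$ and $\Theta=\ell_+-\ell_-$. Replacing
$\sigma$ by $-\sigma$ preserves $k$ and exchanges $\ell_+$ and $\ell_-$.

A space-like curve parametrized by arc-length is a front with $\nu=\dot\sigma$ and
$\theta'=1$, and then $k$ is the geodesic curvature vector
$\vec k_g=\sigma+\ddot\sigma$. So the curves considered in \cite{LS} are causal
fronts, after reversing time if necessary.

From now on fronts are causal. Set
\[
W(t)=\spa(\sigma(t),\nu(t))^\bot,\qquad \F(t)=\F\cap W(t),\qquad
\Phi=e^{i\theta}(\nu-i\sigma).
\]
For $n=4$, the light-like rays of $\F(t)$ form the characteristic circle. The real
and imaginary parts of $\Phi$ are an orthonormal basis of $W^\bot$; they are two
of the involutes used in \cite{LS}. By \eqref{frenet},
\begin{equation}\label{Phi}
\Phi'=e^{i\theta}k,
\end{equation}
and a closed front satisfies $\Phi(t+L)=e^{i\Theta}\Phi(t)$. Let $a\le b$,
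$p\in\F(a)$ and $q\in\F(b)$. Since $\esc{\Phi(a)}p=\esc{\Phi(b)}q=0$, integration
of \eqref{Phi} gives
\begin{equation}\label{XY}
\esc{\Phi(a)}q=\int_a^b|\esc kq|\,e^{i\theta}dt,\qquad
-\esc{\Phi(b)}p=\int_a^b|\esc kp|\,e^{i\theta}dt .
\end{equation}
We compare the positions of the front at two times by means of
\[
\lambda(a,b)=\tfrac12\esc{\overline{\Phi(a)}}{\Phi(b)}.
\]
We have $\lambda(a,a)=1$ and
\begin{equation}\label{dlambda}
\frac{\partial}{\partial t}\lambda(a,t)
=\tfrac12\,e^{i\theta(t)}\,\overline{\esc{\Phi(a)}{k(t)}} .
\end{equation}
Together with \eqref{XY}, this yields
\begin{equation}\label{double}
\lambda(a,b)=1+\frac12\iint_{a\le s\le t\le b}
|\esc{k(s)}{k(t)}|\,e^{i(\theta(t)-\theta(s))}\,ds\,dt .
\end{equation}

We say that $a$ and $b$ are \emph{separated} if $\F(a)\cap\F(b)=\{0\}$. The next
lemma expresses the fact that two separated characteristic circles see each other
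under the same angle.

\begin{lemma}\label{symmetry}
If $a$ and $b$ are separated, then $\lambda=\lambda(a,b)\ne0$, and for every
non-zero $q\in\F(b)$ there is $p\in\F(a)$ such that
\[
-\esc{\Phi(b)}p=\frac{\lambda}{|\lambda|}\,\esc{\Phi(a)}q\ne0 .
\]
\end{lemma}
\begin{proof}
The totally geodesic subspaces $\HH^n\cap W(a)$ and $\HH^n\cap W(b)$ have no common
point, even at infinity. Hence they have a common perpendicular, of length $d>0$.
Let $e_0,e_0'$ be its endpoints, and let $e_1,e_1'$ be its unit tangent vectors
there:
\[
e_0'=\cosh d\,e_0+\sinh d\,e_1,\qquad e_1'=\sinh d\,e_0+\cosh d\,e_1 .
\]
Since $e_1\in W(a)^\bot$ and $e_1'\in W(b)^\bot$, we can write
\[
\Phi(a)=e^{i\alpha}(e_1+ie_2),\qquad \Phi(b)=e^{i\beta}(e_1'+ie_2'),
\]
with $e_2,e_2'$ unit vectors of the Euclidean space $E=\spa(e_0,e_1)^\bot$. Then
\[
2\lambda=e^{i(\beta-\alpha)}\left(\cosh d+\esc{e_2}{e_2'}\right),
\]
and the last factor is positive.

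The reflection of $\spa(e_0,e_1)$ that exchanges $e_0$ and $e_0'$ also exchanges
$e_1$ and $-e_1'$. Extend it by an isometry of $E$ exchanging $e_2$ and $-e_2'$.
The resulting isometry $R$ preserves $\F$ and exchanges $e^{-i\alpha}\Phi(a)$ and
$-e^{-i\beta}\Phi(b)$. So $p=Rq$ lies in $\F(a)$ and satisfies the stated identity.
Finally, $\esc{\Phi(a)}q\neq0$ because $q\notin\F(a)$.
\end{proof}

\section{Examples}
A closed regular curve $c$ in $\HH^2$ gives a strict closed front in $\Lambda^2$.
Take for $\nu$ its unit tangent and for $-\sigma$ its positive unit normal. Then
$k=\|c'\|c$ and $\theta'=\kappa_c\|c'\|$, where $\kappa_c$ is the signed geodesic
curvature. So $\ell_+$ and $\ell_-$ are the total positive and negative curvatures
of $c$. For instance, a circle of radius $r$ has $(\ell_+,\ell_-)=(2\pi\cosh r,0)$.
These examples fill the region
\[
\mathcal R=\{(P,M)\in[0,\infty)^2:\ P>2\pi,\text{ or }M>2\pi,\text{ or }
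\min(P,M)>\pi\}.
\]
Circles account for the points of $\mathcal R$ on the axes. For the others we
shall need curves that come in families.

\begin{proposition}\label{lobes}
Every $(P,M)\in\mathcal R$ with $P,M>0$ is the centre of a closed disc $D$ for
which there are closed regular curves $\xi_v$ in $\HH^2$, depending continuously
on $v\in D$ in the $C^\infty$ topology, with $(\ell_+,\ell_-)(\xi_v)=v$.
\end{proposition}
\begin{proof}
Fix $\varepsilon\in(0,\pi)$. Call a \emph{drop} (respectively a \emph{lens}) a
compact convex region whose boundary has one corner (respectively two corners) of
interior angle $\varepsilon$, is geodesic near the corners, and is smooth
elsewhere. Drops and lenses of every area $A>0$ exist. Indeed, take the convex hull
of a disc and one point, or two opposite points, from which the disc subtends the
angle $\varepsilon$; smooth the boundary away from the corners, and let the radius
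vary from $0$ to $\infty$. By Gauss--Bonnet, the smooth part of the boundary has
total curvature $\pi+\varepsilon+A$ for a drop and $2\varepsilon+A$ for a lens.

Place two drops so that their corners are vertically opposite, and follow their
boundaries, going straight through the corner. This is a smooth closed curve with
\[
(\ell_+,\ell_-)=(\pi+\varepsilon+A_1,\ \pi+\varepsilon+A_2).
\]
In the same way, a chain made of a drop, a lens and a drop gives
\[
(\ell_+,\ell_-)=(2\pi+2\varepsilon+A_1+A_3,\ 2\varepsilon+A_2).
\]
For small $\varepsilon$, these curves and their reverses realize all the required
pairs. To get the family, deform an arc of non-zero curvature on each of the first
two regions. This changes $A_1$ and $A_2$ independently, by arbitrary small amounts.
\end{proof}

There are two kinds of closed causal fronts of length exactly $2\pi$. The first,
found in \cite{LS}, is
\begin{equation}\label{minimal}
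\sigma(s)=\mu(s)\,u+\cos s\ v+\sin s\ w,\qquad s\in[0,2\pi],
\end{equation}
where $u\in\F$ is light-like, $v,w\in u^\bot$ are orthonormal, and $\mu$ is
$2\pi$-periodic with $\mu+\mu''\ge0$. Here $k=(\mu+\mu'')u$ stays on one light-like
ray. For the second, let a point go back and forth along a segment of $\HH^2$,
resting at each end while the frame $(\sigma,\nu)$ makes a half turn. Here $k$
vanishes whenever $\theta$ varies.

It is essential that $k$ stay in one half of the cone. In the coordinates
$(e^{i\phi},\sin\eta)/\cos\eta$, the metric of $\Lambda^2$ is
$(d\phi^2-d\eta^2)/\cos^2\eta$. A smoothed sawtooth $\eta(\phi)$, with slopes
slightly less than $1$ in absolute value, is an arbitrarily short closed space-like
curve. Its curvature vector is everywhere time-like or zero.

\section{Length of fronts}
Call an interval $[a,b]$, $a<b$, \emph{short} if both $\ell_+[a,b]$ and
$\ell_-[a,b]$ are less than $\pi$, or if the front is strict and both are at most
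$\pi$. Subintervals of a short interval are short. We begin with two lemmas on
such intervals.

\begin{lemma}\label{short}
Let $[a,b]$ be short, and let $[m,m']$ be the range of $\theta$ on it.
\begin{enumerate}
\item[(i)] If $a$ and $b$ are not separated, then the front is not strict and
$\lambda(a,b)=1$.
\item[(ii)] If $a$ and $b$ are separated and $p,q\ne0$, then each number in
\eqref{XY} is non-zero and has a unique argument in $[m,m']$, which we call its
\emph{proper argument}. If the front is strict and $m<m'$, this argument lies in
$(m,m')$. In all cases, two proper arguments differ by less than $\pi$.
\end{enumerate}
\end{lemma}
\begin{proof}
We have $m'-m\le\max(\ell_+[a,b],\ell_-[a,b])\le\pi$. So, for a non-zero $q\in\F$,
the number $I(q)=\int_a^b|\esc kq|e^{i\theta}dt$ lies in the convex sector of
arguments $[m,m']$. If the front is not strict, then $m'-m<\pi$, and $I(q)=0$ only
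if $\esc kq\equiv0$ on $[a,b]$. If the front is strict, then $\esc kq\ne0$ on a
dense set. Hence $I(q)\ne0$ when $m=m'$. When $m<m'$, the integrals of
$|\esc kq|\sin(\theta-m)$ and $|\esc kq|\sin(m'-\theta)$ are both positive, so
$I(q)$ lies in the open sector.

If $q$ is a non-zero vector of $\F(a)\cap\F(b)$, then $I(q)=0$ by \eqref{XY}. So the
front is not strict, and the values of $k$ on $[a,b]$ lie on one light-like ray or
all vanish. By \eqref{double}, $\lambda(a,b)=1$. This proves (i). If $a$ and $b$
are separated, then $q\notin W(a)$ and $p\notin W(b)$, so the numbers in \eqref{XY}
are non-zero, and (ii) follows.
\end{proof}

Let $[a,b]$ be short, with separated endpoints, and let $p,q$ be as in
Lemma~\ref{symmetry}. If $\alpha$ and $\beta$ are the proper arguments of
$\esc{\Phi(a)}q$ and $-\esc{\Phi(b)}p$, then $\beta-\alpha$ is an argument of
$\lambda(a,b)$, and $|\beta-\alpha|<\pi$. It follows that $\lambda(a,b)$ avoids
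$(-\infty,0]$ for every short interval. We denote its principal argument by
$A(a,b)$. In the separated case,
\begin{equation}\label{A}
A(a,b)=\beta-\alpha .
\end{equation}
For a convex arc in $\HH^2$, this number is the area between the arc and its chord.

\begin{lemma}\label{chord}
If $[a,b]$ is short, then $A(a,b)\ge-\ell_-[a,b]$. The inequality is strict if the
front is strict and $\theta$ is not constant on $[a,b]$.
\end{lemma}
\begin{proof}
Put $D=\ell_-[a,b]$ and $A(t)=A(a,t)$. This is a smooth function on $[a,b]$ with
$A(a)=0$. For the first assertion, it suffices to show that $A'(t)\geq0$ whenever
$A(t)<-D$. At such a time $\lambda(a,t)\neq1$, so $a$ and $t$ are separated. If
$k(t)=0$, then $A'(t)=0$ by \eqref{dlambda}. Otherwise apply \eqref{A} to the
interval $[a,t]$ with $q=k(t)$. Since $\alpha+A(t)=\beta$, formula \eqref{dlambda}
gives
\[
A'(t)=\operatorname{Im}\frac{\partial_t\lambda(a,t)}{\lambda(a,t)}
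=\frac{|\esc{\Phi(a)}{k(t)}|}{2|\lambda(a,t)|}\,\sin(\theta(t)-\beta).
\]
Both $\alpha$ and $\beta$ are values taken by $\theta$ on $[a,t]$. Therefore
\begin{equation}\label{twosides}
\theta(t)-\beta\le\ell_+[a,t]\le\pi,\qquad
\theta(t)-\beta=\theta(t)-\alpha-A(t)\ge-D-A(t).
\end{equation}
So $0<\theta(t)-\beta\le\pi$, and $A'(t)\ge0$. This shows that $A\ge-D$ on $[a,b]$.

Suppose now that the front is strict, $\theta$ is not constant, and $A(b)=-D$. Then
$a$ and $b$ are separated and $k(b)\ne0$, so the computation applies at $t=b$. Now
$\alpha$ and $\beta$ are interior to the range of $\theta$, so \eqref{twosides}
improves to $0<\theta(b)-\beta<\pi$. Hence $A'(b)>0$, and $A<-D$ just before $b$.
This is a contradiction.
\end{proof}

\begin{theorem}\label{main}
For a closed causal front in $\Lambda^n$ we have $\ell_+\ge2\pi$, or
$\ell_-\ge2\pi$, or $\min(\ell_+,\ell_-)\ge\pi$. Consequently
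\begin{equation}\label{ineq}
\ell\ge2\pi+\dist(\Theta,2\pi\Z).
\end{equation}
If the front is strict, then $(\ell_+,\ell_-)\in\mathcal R$, and so $\ell>2\pi$.
\end{theorem}
\begin{proof}
By the symmetry between $\ell_+$ and $\ell_-$, we must exclude two situations:
\[
\ell_-<\pi\text{ and }\ell_+<2\pi;\qquad\quad
\ell_-\le\pi\text{ and }\ell_+\le2\pi,\text{ with the front strict.}
\]
Assume that one of them holds. Choose $b\in(0,L)$ with
$\ell_+[0,b]=\ell_+[b,L]$. Then $[0,b]$ and $[b,L]$ are short. Moreover
$\F(L)=\F(0)$ and
\begin{equation}\label{conj}
\lambda(b,L)=e^{i\Theta}\,\overline{\lambda(0,b)} .
\end{equation}

Suppose first that $0$ and $b$ are not separated. By Lemma~\ref{short}, the front is
not strict and $\lambda(0,b)=\lambda(b,L)=1$. So $e^{i\Theta}=1$. As
$-\pi<\Theta<2\pi$, we get $\Theta=0$ and $\ell_+=\ell_-<\pi$. Hence
$|\theta-\theta_0|<\pi/2$ for some constant $\theta_0$. But $\Phi(L)=\Phi(0)$, so
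$\int_0^L\cos(\theta-\theta_0)\,k\,dt=0$ by \eqref{Phi}. This forces $k\equiv0$,
which is excluded.

Thus $0$ and $b$ are separated. Take non-zero $q\in\F(b)$ and $p\in\F(0)$ related as
in Lemma~\ref{symmetry}. Consider the proper arguments
\begin{align*}
&\alpha_1,\beta_1\quad\text{of}\quad \esc{\Phi(0)}q,\ -\esc{\Phi(b)}p
&&\text{on }[0,b],\\
&\alpha_2,\beta_2\quad\text{of}\quad \esc{\Phi(b)}p,\ -\esc{\Phi(L)}q
&&\text{on }[b,L].
\end{align*}
The two differences
\[
J_1=\alpha_2-\beta_1,\qquad J_2=(\alpha_1+\Theta)-\beta_2
\]
are odd multiples of $\pi$. By \eqref{A}, $\beta_1-\alpha_1=A(0,b)$. By
\eqref{conj}, $\beta_2-\alpha_2$ is an argument of $\lambda(b,L)$. It is less than
$\pi$ in absolute value, so it equals $A(b,L)$.

We claim that $J_1,J_2>-\pi$. Indeed,
\[
J_1\ge\min_{[b,L]}\theta-\max_{[0,b]}\theta\ge-\ell_-,\qquad
J_2\ge\min_{[L,L+b]}\theta-\max_{[b,L]}\theta\ge-\ell_- .
\]
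This settles the first situation. In the second, $\theta$ is non-constant on at
least one of $[0,b]$ and $[b,L]$, because $J_1\ne0$. The proper arguments on that
interval are interior to the range of $\theta$, so the first inequality in each
chain is strict. The claim follows.

Hence $J_1,J_2\ge\pi$, and Lemma~\ref{chord} gives
\[
\ell_+-\ell_-=\Theta=A(0,b)+J_1+A(b,L)+J_2\ge2\pi-\ell_- ,
\]
with strict inequality in the second situation. In both cases this contradicts the
assumption on $\ell_+$.

To deduce \eqref{ineq}, we may assume $\Theta\ge0$. If $\Theta\ge2\pi$, it follows
from $\ell\ge\Theta$. Otherwise, either $\ell_+\ge2\pi$ and
$\ell=2\ell_+-\Theta\ge2\pi+(2\pi-\Theta)$, or $\ell_-\ge\pi$ and
$\ell=2\ell_-+\Theta\ge2\pi+\Theta$.
\end{proof}

The fronts of least length behave like the two examples of Section~3.

\begin{proposition}\label{equality}
If a closed causal front has length $2\pi$, then either $k$ stays on one light-like
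ray, or there is $\theta_0$ such that $k(t)=0$ whenever
$\theta(t)\notin\theta_0+\pi\Z$.
\end{proposition}
\begin{proof}
By Theorem~\ref{main} and symmetry, we may assume that $(\ell_+,\ell_-)$ is
$(\pi,\pi)$ or $(2\pi,0)$. In both cases $\Phi$ is periodic. In the first case
$\theta$ takes values in some $[\theta_0,\theta_0+\pi]$, and
$\int_0^L\sin(\theta-\theta_0)\,k\,dt=0$ gives the second alternative.

In the second case $\theta$ is non-decreasing. Given $a$, choose $b$ with
$\theta(b)=\theta(a)+\pi$. The numbers $\lambda(a,b)$ and $\lambda(b,a+L)$ are
conjugate, and by \eqref{double} both have non-negative imaginary part. So the
imaginary part of the integrand in \eqref{double} vanishes identically. As $a$ is
arbitrary and $k$ is periodic, $\esc{k(s)}{k(t)}=0$ whenever
$\theta(t)-\theta(s)\notin\pi\Z$. If the second alternative fails, there are times
$s_1,s_2$ at which $k\neq0$ and the values of $\theta$ differ modulo $\pi$. Then
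$k(s_1)$ and $k(s_2)$ lie on one light-like ray. Every $k(t)$ is orthogonal to one
of them, so it lies on that ray too.
\end{proof}

For space-like curves, this removes the non-vanishing hypothesis of \cite{LS}.

\begin{corollary}\label{spacelike}
A closed space-like curve in $\Lambda^n$ with $\vec k_g\in\F$ everywhere has length
at least $2\pi$. Equality holds exactly for the curves \eqref{minimal}.
\end{corollary}
\begin{proof}
If $\vec k_g\equiv0$, the curve is a geodesic and the assertion is clear. Otherwise
Theorem~\ref{main} applies, with $\theta=s$. In case of equality,
Proposition~\ref{equality} shows that $\vec k_g$ stays on the ray of a light-like
vector $u$. By \eqref{Phi}, $\Phi(s)-\Phi(0)\in\mathbb Cu$, and $u$ is orthogonal to
$\Phi$. So $\sigma=-\operatorname{Im}(e^{-is}\Phi)$ has the form \eqref{minimal}.
\end{proof}

\section{Osculating spheres}
Let $x(u)$ be a closed regular curve in $\R^3$, parametrized by arc-length, with
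curvature $\kappa$ and torsion $\tau$. It is \emph{vertex-free} if it never has
third order contact with its osculating circle. Where $\kappa\neq0$, the conformal
arc-length and conformal torsion of such a curve are given by (cf.\ \cite{CSW})
\begin{equation}\label{T}
d\rho=\sqrt[4]{\kappa'^2+\kappa^2\tau^2}\,du,\qquad
T\,d\rho=\frac{2\kappa'^2\tau+\kappa^2\tau^3+\kappa\kappa'\tau'-\kappa\kappa''\tau}
{\kappa'^2+\kappa^2\tau^2}\,du .
\end{equation}

The following proposition is essentially part of the conformal Frenet equations
(cf.\ \cite{LOS}). We derive it from Bishop's parallel frame \cite{Bi}, to make
clear that the zeros of $T$ cause no difficulty.

\begin{proposition}\label{osculating}
The osculating spheres of a closed vertex-free curve form a strict closed causal
front in $\Lambda^4$, with $d\theta=T\,d\rho$.
\end{proposition}
\begin{proof}
Write $\R^{4,1}=\R^3\oplus\spa(e_-,e_+)$, with $e_\pm\in\F$ light-like and
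$\esc{e_-}{e_+}=-1$. The curve lifts to the light cone as
$\gamma=e_-+x+\frac12|x|^2e_+$. Let $n_1,n_2$ be a positive parallel orthonormal
frame of the normal bundle. Put $\mathbf n=n_1+in_2$ and $z=x''\cdot\mathbf n$, so
that $\mathbf n'=-zx'$. The vector
\[
\Phi=\mathbf n+(x\cdot\mathbf n)\,e_++z\gamma
\]
has orthonormal real and imaginary parts, and satisfies $\esc\Phi\gamma=0$ and
$\Phi'=z'\gamma$. Differentiating, we find
\[
\esc\Phi{\gamma'}=\esc\Phi{\gamma''}=0,\qquad \esc\Phi{\gamma'''}=z' .
\]
The vertices are the points where $\gamma'''\in\spa(\gamma,\gamma',\gamma'')$, that
is, the zeros of $z'$. So we can write $z'=|z'|e^{i\theta}$ and define $\sigma,\nu$
by $\nu-i\sigma=e^{-i\theta}\Phi$. Then $\sigma$ is orthogonal to
$\gamma,\gamma',\gamma'',\gamma'''$, so it is the osculating sphere. Equations
\eqref{frenet} hold with $k=|z'|\gamma$, and the front is strict because the curve
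is regular. After one period, $\mathbf n$, $z'$ and $\Phi$ are multiplied by the
same unit complex number. Hence $\sigma$ and $\nu$ are periodic.

The zeros of $\kappa=|z|$ are isolated. Away from them,
$z=\kappa e^{i\int\tau}$ and $z'=(\kappa'+i\kappa\tau)e^{i\int\tau}$.
Differentiating the argument of $z'$ gives the second formula in \eqref{T}.
\end{proof}

If $\kappa$ never vanishes, the proof also recovers the congruence
\begin{equation}\label{congr}
\int T\,d\rho\equiv\int\tau\,du\pmod{2\pi}
\end{equation}
of \cite{CSW}. Next, differentiating $\esc\sigma{\gamma'''}=0$ gives
\begin{equation}\label{quotient}
\theta'=-\frac{\esc\sigma{\gamma''''}}{\esc\nu{\gamma'''}} .
\end{equation}
The denominator is the norm of the linear form $\esc\cdot{\gamma'''}$ on the plane
$\spa(\gamma,\gamma',\gamma'')^\bot$. These statements hold for any positively
oriented regular parameter and any lift $\gamma$ in $\F$.

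We now turn curves of $\HH^2$ into space curves. Write
$\R^{4,1}=\R^{2,1}\oplus\mathbb C$. The map $(x,e^{i\phi})\mapsto\spa(x,e^{i\phi})$
identifies $\HH^2\times\mathbb S^1$ with the complement of a round circle in
$\mathbb S^3$. The \emph{coil} of a map $x:\R/2\pi N\Z\to\HH^2$, where $N$ is a
positive integer, is the closed regular curve $\gamma(\phi)=(x(\phi),e^{i\phi})$.
We view it in $\R^3$ by stereographic projection.

\begin{lemma}\label{coil}
Suppose that the velocity and the covariant acceleration of $x$ have norm at most
$\varepsilon$, with $\varepsilon$ small. Then $y=x+x''$ is time-like; write
$y=|y|\,c$ with $c\in\HH^2$. If the curve $c$ is regular, then the coil of $x$ is
vertex-free and, up to a global sign,
\[
\theta'=(1+O(\varepsilon^2))\,\kappa_c\|c'\| ,
\]
where the implied constant is absolute.
\end{lemma}
\begin{proof}
We have $y=(1+\|x'\|^2)x+\nabla_{x'}x'$. So $y$ is time-like and $c$ is within
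distance $O(\varepsilon)$ of $x$. Since $\gamma+\gamma''=(y,0)$, the vectors
$\gamma,\gamma',\gamma'',\gamma'''$ are independent exactly when $y,y'$ are, that
is, when $c'\ne0$. The plane $\spa(\gamma,\gamma',\gamma'')^\bot$ consists of the
vectors
\[
\hat v=\left(v,\,-(\esc vx+i\esc v{x'})e^{i\phi}\right),\qquad v\in y^\bot=T_c\HH^2 .
\]
They satisfy $\|\hat v\|=(1+O(\varepsilon^2))\|v\|$ and
\[
\esc{\hat v}{\gamma'''}=\esc v{y'}=|y|\esc v{c'},\qquad
\esc{\hat v}{\gamma''''}=\esc v{y''}.
\]
So the denominator in \eqref{quotient} is $(1+O(\varepsilon^2))|y|\,\|c'\|$. Also
$\sigma=\pm\hat v/\|\hat v\|$, where $v$ is the positive unit normal of $c$. Hence
the numerator is $\pm(1+O(\varepsilon^2))|y|\,\kappa_c\|c'\|^2$.
\end{proof}

\section{Conformal torsion}
\begin{theorem}\label{range}
The pairs $\left(\int T_+\,d\rho,\int T_-\,d\rho\right)$ of closed vertex-free space
curves are exactly the points of $\mathcal R$.
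\end{theorem}
\begin{proof}
Every such pair lies in $\mathcal R$, by Proposition~\ref{osculating} and
Theorem~\ref{main}.

Conversely, let $(P,M)\in\mathcal R$ with $P,M>0$. Take the curves
$\xi_v:\R/2\pi\Z\to\HH^2$, $v\in D$, of Proposition~\ref{lobes}. Apply
Lemma~\ref{coil} to $x(\phi)=\xi_v(\phi/N)$, for which $\varepsilon=O(1/N)$. As a
function of $\phi/N$, the curve $c$ is the normalization of $\xi_v+N^{-2}\xi_v''$.
It converges to $\xi_v$ in $C^2$, uniformly in $v$. So for large $N$ all the coils
are vertex-free. The sign in Lemma~\ref{coil} is constant on $D$, and we make it
positive by reflecting the coils if necessary. The map that sends $v$ to the pair
$(\ell_+,\ell_-)$ of its coil is continuous, and converges uniformly to the identity
of $D$. By Brouwer's theorem, it takes the value $(P,M)$ for large $N$.

If $M=0$, use circles in place of the $\xi_v$, with $2\pi\cosh r$ ranging over an
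interval around $P$. For large $N$ their coils have $T\neq0$, and the intermediate
value theorem applies. The case $P=0$ follows by reflection.
\end{proof}

Combining this with \eqref{ineq} and \eqref{congr}, we answer the question of
\cite{LS}.

\begin{corollary}\label{answer}
Every closed vertex-free space curve satisfies $\int|T|\,d\rho>2\pi$. If its
curvature does not vanish, then also
\[
\int|T|\,d\rho\ \ge\ 2\pi+\dist\Big(\int\tau\,du,\ 2\pi\Z\Big).
\]
\end{corollary}

Vertices cannot be allowed, since $T$ vanishes identically on the vertex-free arcs
of a closed plane curve.

It remains to show that knotting does not raise the bound. We use two lemmas on
braids. The first is a form of the universality of braids with a single moving
strand, for which see Even-Zohar, Hass, Linial and Nowik \cite{EHLN}; we include a
short proof. Alexander's theorem, that every knot is a closed braid, and Markov's
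moves can be found in \cite{Bir}.

\begin{lemma}\label{onestrand}
Every knot is the closure of a braid on some number $m\geq2$ of strands, in which
one strand goes from the last position to the first and the other $m-1$ are straight
and parallel.
\end{lemma}
\begin{proof}
Let $b_1,\dots,b_{m-1}$ be the standard generators, and put
$\delta=b_{m-1}\cdots b_1$. Then $b_i\delta=\delta b_{i+1}$ for $i\le m-2$. By
Alexander's theorem and a conjugation, the knot is the closure of $Q\delta$ with $Q$
pure. Let $\bar Q$ be the pure braid on the first $m-1$ strands obtained by deleting
the last strand of $Q$. Write $Q=w\bar Q$, so that $\bar w=1$. Then
$Q\delta=w\delta Q^+$, where $Q^+$ is $\bar Q$ with all indices raised by one. So we
may replace $Q$ by $Q_1=Q^+w$. If $\bar Q$ involves only the strands $j,\dots,m-1$,
then $\bar Q_1$ involves only the strands $j+1,\dots,m-1$. After finitely many steps
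$\bar Q=1$, and then $Q\delta$ has the required form.
\end{proof}

\begin{lemma}\label{spirals}
Every knot type is represented by a closed braid
$\phi\mapsto(f(\phi),g(\phi),e^{i\phi})$ in $\R^2\times\mathbb S^1$, with
$\phi\in\R/2\pi N\Z$, such that $f'+f'''$ has exactly two zeros, both simple.
\end{lemma}
\begin{proof}
We draw diagrams on the cylinder with coordinates $(\phi\bmod2\pi,f)$, and regard
$g$ as the height. Take the braid of Lemma~\ref{onestrand}, with its straight strands
at height $0$. They determine $m$ gaps, counting the two outer ones. The moving
strand may be assumed to start and end at positive height. The braid is then
determined by the sequence of gaps $j_1,\dots,j_d$ in which this strand passes
through height $0$. Here $d$ is even, and we may assume $d\geq2$.

\emph{The diagram.} Choose a smooth $2\pi$-periodic function $h\ge0$, supported in
$(\pi,2\pi)$ modulo $2\pi$. We require that $h$ be a constant $h_0\in(0,\frac14)$ on
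$[\frac{4\pi}3,\frac{5\pi}3]$, and that $2|h'(s)|<|\sin s|$ on $(\pi,2\pi)$. For a
large even $N$, put
\begin{equation}\label{f}
f=-\cos s+h(s)\cos\phi,\qquad s=\phi/N .
\end{equation}
Off the support of $h$ we have $f'+f'''=(N^{-1}-N^{-3})\sin s$. On the support,
\[
f'+f'''=N^{-1}\left(\sin s-2h'(s)\cos\phi\right)+O(N^{-2})<0 .
\]
So the only zeros of $f'+f'''$ are $s=0$ and $s=\pi$, and they are simple.

The diagram consists of two arcs. The arc $\mathcal B$, where $0\le s\le\pi$, is a
simple spiral that makes $N/2$ turns from $(0,-1)$ to $(0,1)$. The arc $\mathcal A$,
where $\pi\le s\le2\pi$, comes back. For fixed $s\in[\pi,2\pi]$, the first equation
in \eqref{f} defines a closed curve on the cylinder. These curves foliate the
annulus $|f|\le1$, because $\sin s+h'(s)\cos\phi<0$ for $\pi<s<2\pi$. So we may
regard $s$ as a function on this annulus. The arc $\mathcal A$ meets each leaf once,
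and consists of the points where $Ns-\phi\in2\pi\Z$.

\emph{The heights.} Let $J=[\frac{5\pi}4,\frac{7\pi}4]$. Along a graph over $J$ of
slope $\mu$, contained in $|f|<1$, we have
\begin{equation}\label{slope}
\frac{ds}{d\phi}=\frac{\mu+h(s)\sin\phi}{\sin s+h'(s)\cos\phi}.
\end{equation}
This is positive if $\mu<0$. If $|f|\le\frac14$, then $h(s)=h_0$; if moreover
$\mu=O(1/N)$, then \eqref{slope} is bounded below by a positive constant independent
of $N$.

Over $J$, select $m-1$ consecutive turns of $\mathcal B$ on which $f=O(1/N)$.
Together with the two neighbouring turns they bound $m$ strips, which will be our
gaps. Fix $\phi_1<\dots<\phi_d$ in the interior of $J$. The middle curve of each
strip has slope $O(1/N)$. Along it, $Ns-\phi$ therefore increases at a rate of order
$N$. So for large $N$ there is a point $q_i$ of $\mathcal A$ inside the strip $j_i$,
with angular coordinate $\phi_i+O(1/N)$. The broken line $q_1\cdots q_d$ has slopes
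$O(1/N)$, so $s$ increases along it. Hence the $q_i$ occur in this order on
$\mathcal A$.

Let $g=0$ on $\mathcal B$. On the interior of $\mathcal A$, let $g$ be positive near
the ends, and vanish only at the $q_i$, where it changes sign. We can take $g$ smooth
on the whole curve. This defines an embedded closed braid.

\emph{The knot type.} Let $\mathcal A'$ be the following graph over $[0,2\pi]$. It
runs along $f=1$ from $(0,1)$ to $(\frac{5\pi}4,1)$, goes straight to $q_1$, follows
the broken line to $q_d$, goes straight to $(\frac{7\pi}4,-1)$, and runs along
$f=-1$ to $(2\pi,-1)$. Give it heights with the same sign changes at the $q_i$. By
\eqref{slope}, $s$ is monotone along $\mathcal A'$.

The $q_i$ cut $\mathcal A$ and $\mathcal A'$ into $d+1$ pairs of simple arcs. The two
arcs of a pair have the same endpoints and lie between the same two leaves. Thus
they cross only $\mathcal B$, and they are both overpasses or both underpasses.
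Replacing an overpass by another with the same endpoints does not change a knot in
$\mathbb S^3$, and the same is true of underpasses. So $\mathcal A\cup\mathcal B$ and
$\mathcal A'\cup\mathcal B$ have the same knot type.

The latter is a closed braid on $r=N/2+1$ strands. Its moving strand passes over the
turns of $\mathcal B$ that lie above the selected ones, performs the given braid
with the selected turns, and passes over the remaining turns. With a suitable sign
convention for the generators, its word is
\[
b_{r-1}\cdots b_{j+m}\ \cdot B\cdot\ b_j\cdots b_1 ,
\]
where $B$ is the given braid, placed on the strands $j+1,\dots,j+m$. Markov moves
remove the generators outside $B$ one at a time. So its closure is the given knot.
\end{proof}

\begin{theorem}\label{knots}
In every knot type, the infimum of $\int|T|\,d\rho$ over the embedded closed
vertex-free curves is $2\pi$. It is not attained.
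\end{theorem}
\begin{proof}
By Corollary~\ref{answer}, we need only construct curves with $\int|T|\,d\rho$ close
to $2\pi$. Take $f,g$ as in Lemma~\ref{spirals}, and put $f_*=f'+f'''$ and
$g_*=g'+g'''$. After a small perturbation of $g$, we may assume that $g_*\ne0$ at the
two zeros of $f_*$. For $\eta>0$, the map $F=f+i\eta g$ defines a closed braid of the
same knot type. The closed plane curve $Z=F+F''$ is regular, since
$Z'=f_*+i\eta g_*$. Its total absolute curvature is
\[
\int\frac{\eta\,|f_*g_*'-g_*f_*'|}{f_*^2+\eta^2g_*^2}\,d\phi .
\]
On a small fixed interval around each zero of $f_*$, the quotient $f_*/g_*$ is
monotone, so that interval contributes at most $\pi$. The rest of the curve
contributes $O(\eta)$.

Now fix $\eta$, and let $x=(\varepsilon F,\sqrt{1+\varepsilon^2|F|^2})\in\HH^2$. The
coil of $x$ is embedded and has the given knot type, after a reflection if the
orientation conventions require it. Use the first two components as coordinates on
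$\HH^2$, and magnify by $1/\varepsilon$. As $\varepsilon\to0$, the metric tends to
the Euclidean one, and the curve $c$ of Lemma~\ref{coil} tends to $Z$ in $C^2$. So
the coil is vertex-free for small $\varepsilon$, and its integral $\int|T|\,d\rho$
tends to the total absolute curvature of $Z$. This is at most $2\pi+O(\eta)$.
\end{proof}

The construction gives no control on the zeros of $T$, and we leave one question
open. Does the infimum remain $2\pi$ in every knot type when only curves with
$T\ne0$ everywhere are admitted?

\end{document}
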